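# The Two Horns of Stålmarck's Dilemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resolution is known to polynomially simulate the minimum-depth proofs of Stålmarck's dilemma system. We prove that it does not polynomially simulate all dilemma proofs: there are 3-CNFs of size $N$ which have dilemma refutations of length $O(N)$ but require resolution refutations of size $N^{\Omega(\log N)}$, even with limited extension. This is optimal up to the constant in the exponent. We also give 3-CNFs with linear size, constant width resolution refutations which require dilemma depth $\Omega(N/\log N)$. Hence Stålmarck's system is incomparable with resolution, and resolution width does not bound Stålmarck's hardness degree.

> *Contrariwise, if it was so, it might be; and if it were so, it would be; but as it isn't, it ain't. That's logic.*
> Lewis Carroll, *Through the Looking-Glass*

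## 1. Introduction

Stålmarck's method [SS00] is a proof procedure for propositional logic that has been used in industrial verification since the 1990s. Like DPLL, it works by case splitting and propagation, but it has two further features. It can split on whether two formulas are equivalent, and it can merge the two cases afterwards, keeping the conclusions common to both. The underlying proof system is called *dilemma*. The least nesting depth of case splits needed to refute a formula is called its *hardness degree*. The strength of dilemma relative to resolution, and thus relative to clause learning [BKS04], has been only partly understood.

The closest earlier work is Nordström's thesis [Nor01]. Its main theorem states that a dilemma refutation of a $k$-CNF with depth $d$ and length $L$ can be turned into a resolution refutation of width $O(kd)$ and size $(Lk^d)^{O(1)}$. For fixed $k$, this has two consequences. Resolution polynomially simulates the dilemma proofs of *minimum depth*. Also, dilemma does not polynomially simulate resolution, since the formulas of Bonet and Galesi [BG01] have short resolution refutations but require large width.

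This leaves two questions, and to our knowledge neither has been answered. First, does resolution polynomially simulate *all* dilemma proofs? A short dilemma proof can be very deep, and then the factor $k^d$ is exponential. Second, does Nordström's theorem have a converse, so that small resolution width implies small hardness degree? The known separations of Res(2) from resolution [AB04, SBI04] do not settle the first question. They allow disjunctions of conjunctions to be reused freely as lemmas, whereas the only lemmas in a dilemma proof are equivalences between subformulas.

We answer both questions negatively. We also show that the speedup over resolution with limited extension needs both of Stålmarck's features. These are results about proof systems. Stålmarck's search procedure looks for shallow proofs, and it will not find the short proofs constructed here.

The rest of the introduction defines the proof systems and states the theorems. The reader may consult [SS00, Nor01] for more on the dilemma system.

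**Definition 1.1.** A CNF $F$ is viewed as a formula built from literals with binary $\lor$ and $\land$, so it comes with a bracketing. Its *size* is the number of occurrences of literals. An *equation* has the form $A\equiv B$, where each side is $\top$, $\bot$, a subformula of $F$, or the negation of a subformula. Double negations are cancelled, and $\neg\top$ is $\bot$. The *opposite* $\bar e$ of an equation $e=(A\equiv B)$ is $A\equiv\neg B$.

A *relation* is a set of equations which is reflexive, symmetric and transitive, contains $\neg A\equiv\neg B$ whenever it contains $A\equiv B$, and contains all equations if it contains some $A\equiv\neg A$. In the last case it is *contradictory*. We write $R[e]$ for the least relation containing $R$ and $e$.

**Definition 1.2** ([SS00, Nor01]). A *derivation* is a finite, possibly empty, sequence of steps, each starting from the relation with which the previous one ended. There are two kinds of steps from a relation $R$.

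- **Simple step.** Let $P=A\circ B$ be a subformula. Let $e$ be an equation among $P,A,B,\top$ and their negations which follows from the truth table of $\circ$ and the equations of $R$ among these formulas. The step ends with $R[e]$.
- **Dilemma step on $e$.** This consists of two derivations, the *branches*, one from $R[e]$ to some $R_0$ and one from $R[\bar e]$ to some $R_1$. The step ends with $R_0\cap R_1$.

The *length* of a derivation is its total number of steps, including nested ones. Its *depth* is the maximum nesting of dilemma steps. A derivation *refutes* $R$ if it leads from $R$ to the contradictory relation. A *refutation of $F$* refutes the least relation containing $F\equiv\top$.

A derivation can always be replayed from a larger relation, and its result is then at least as large.

Simple steps are usually given by an explicit list of rules. The choice of list is immaterial, since any simple step can be obtained from the truth table rules by splitting on $A$ and $B$. Our lower bound allows all simple steps. The refutations of Theorem 1.5 use only the following two:

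- **(S1)** from $A\land B\equiv\top$, infer $A\equiv\top$ or infer $B\equiv\top$;
- **(S2)** from $A\equiv\bot$, infer $A\lor B\equiv B$.

**Definition 1.3.** A derivation is *bivalent* if all its dilemma steps are on equations $A\equiv\top$. It is a *reductio* derivation if every dilemma step has a branch which ends with the contradictory relation.

Thus bivalent derivations give up splitting on equivalences, and reductio derivations give up merging.

**Definition 1.4.** The resolution rule infers $C\lor D$ from $C\lor x$ and $D\lor\neg x$. The *size* of a resolution refutation is its number of clauses, and its *width* is the largest number of literals in a clause.

The set $\mathrm{Ext}(F)$ has a new variable $q_P$ for each compound subformula $P$ of $F$ [Tse68]. Write $[A]$ for the literal representing $A$. Then $\mathrm{Ext}(F)$ contains the unit clause $[F]$ and, for each $P=A\circ B$, the three clauses expressing $q_P\leftrightarrow[A]\circ[B]$. A refutation *with limited extension* is a resolution refutation of $F\cup\mathrm{Ext}(F)$.

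Limited extension lets resolution mention the same subformulas as dilemma. Our main results are as follows.

**Theorem 1.5.** *There are 3-CNFs $F_h$ of size $N=\Theta(32^h)$ which have dilemma refutations of length $O(N)$, but whose resolution refutations, even with limited extension, have size at least $2^{(1-o(1))h^2}=N^{\Omega(\log N)}$.*

**Theorem 1.6.** *For infinitely many $N$ there is a 3-CNF of size $N$ which has a resolution refutation of size $O(N)$ and width $O(1)$, but whose dilemma refutations, under any bracketing, have depth $\Omega(N/\log N)$ and length $2^{\Omega(N/\log N)}$.*

**Theorem 1.7.** *Resolution with limited extension polynomially simulates both bivalent refutations and reductio refutations.*

Theorem 1.5 is tight. By Lemma 2.2 below and Nordström's theorem, a 3-CNF of size $N$ with a dilemma refutation of length $L$ has resolution width $O(\log L)$, and hence resolution size $N^{O(\log L)}$. It also follows from the theorems that $F_h$ requires length $N^{\Omega(\log N)}$ for bivalent refutations, for reductio refutations, and for dilemma refutations of depth $O(\log N)$. In particular, minimizing the depth can increase the length superpolynomially.

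Section 2 collects some derivations and an encoding that are used for both separations. Theorem 1.5 is proved in Sections 3 and 4, Theorem 1.6 in Section 5, and Theorem 1.7 in Section 6.

The idea behind Theorem 1.5 is the following. The formula $F_h$ says that every node of a binary tree gets a value computed from the values of its children, and yet the root has no value. The statement "node $v$ has no value" is a long list of equivalences. One relation can hold the whole list, so dilemma can work from the root towards the leaves. A clause can record an equivalence only by committing to one of the two ways in which it holds, so resolution cannot afford such lists. It has to evaluate the tree from the leaves instead. At some point it must then remember the values of about $h$ nodes, and there are about $2^{h^2}$ possibilities for these.

## 2. Local derivations and parities

We first note that dilemma can carry out any inference that involves only a few variables.

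**Lemma 2.1.** *Let $V$ be a set of variables of a 3-CNF $F$. Let $\Gamma$ be a set of clauses of $F$ over $V$, and $\Delta$ a set of equations between literals over $V$. Suppose that $R$ contains $\Delta$ and the equations $C\equiv\top$ for $C\in\Gamma$. Let $e$ be an equation between literals over $V$, or $\top\equiv\bot$, which is implied by $\Gamma\cup\Delta$. Then there is a derivation of length $O(2^{|V|})$ from $R$ to a relation containing $e$.*

*Proof.* Use nested dilemma steps on $x\equiv\top$ for all $x\in V$. Each innermost branch fixes an assignment to $V$. If the assignment violates $\Delta$, the relation is already contradictory. If it falsifies some $C\in\Gamma$, at most two uses of (S2) give $C\equiv\bot$. Otherwise it satisfies $e$, and $e$ is in the relation by transitivity. So $e$ survives every merge. ∎

The next lemma is the known bound on hardness in terms of length (see [SS00, Nor01]). We include a proof for our formulation.

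**Lemma 2.2.** *A formula with a dilemma refutation of length $L\ge1$ has one of depth at most $2\log_2L+2$.*

*Proof.* Let $H(0)=0$ and $H(t)=H(\lfloor t/2\rfloor)+2$ for $t\geq 1$. We show by induction on $t$ that if $R$ can be refuted with at most $t$ dilemma steps, then it can be refuted in depth $H(t)$.

We may assume that the refutation begins with a dilemma step on some $e$. Let its branches be $\pi_0$ from $R[e]$ to $R_0$ and $\pi_1$ from $R[\bar e]$ to $R_1$, and let $\pi_2$ be the rest of the refutation. Let $\pi_i$ contain $t_i$ dilemma steps. By symmetry assume $t_0\le t_1$.

*Case 1: $t_0+t_2\le t/2$.* Since $\pi_0$ followed by $\pi_2$ refutes $R[e]$, induction gives a refutation of $R[e]$ in depth $H(t)-2$. A dilemma step with this branch and an empty one yields $R[\bar e]$. This relation is refuted by $\pi_1$ followed by $\pi_2$, with fewer than $t$ dilemma steps, so induction applies again.

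*Case 2: $t_0+t_2>t/2$.* Then $t_0\le t_1<t/2$. For each $\varphi\in R_0\cap R_1$, the derivations $\pi_0$ and $\pi_1$ refute $R[\bar\varphi][e]$ and $R[\bar\varphi][\bar e]$, respectively. By induction, both can be refuted in depth $H(t)-2$. Splitting on $\varphi$ and then on $e$ therefore derives $\varphi$ in depth $H(t)$. Do this for every $\varphi$, and then apply the induction hypothesis to $\pi_2$. ∎

Both separations use parity substitution followed by the usual conversion to 3-CNF.

**Definition 2.3.** Let $G$ be a CNF whose clauses have between one and three literals, and let $\ell\ge2$. Replace each variable $x$ by a *block* of variables $x^1,\ldots,x^\ell$. Replace each clause $C$ by its *long clauses*. There is one long clause for each assignment to the blocks of $C$ whose parities falsify $C$, and it excludes exactly that assignment. The literals of a long clause are listed in order of their superscripts.

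Next replace each long clause $\lambda_1\lor\cdots\lor\lambda_k$ with $k\ge4$ by
$$\lambda_1\lor\lambda_2\lor y_1,\qquad \neg y_{i-1}\lor\lambda_{i+1}\lor y_i\quad(1<i\le k-3),\qquad \neg y_{k-3}\lor\lambda_{k-1}\lor\lambda_k .$$
The *auxiliary variables* $y_i$ are private to this long clause. The resulting 3-CNF is denoted $G[\ell]$.

For $\ell=2$, we call the equation $x^1\equiv x^2$ "$x$ is *off*" and its opposite "$x$ is *on*". These correspond to $x=0$ and $x=1$. A clause $C$ of $G$ gives rise to a bounded number of clauses of $G[2]$, and together they imply that the parities satisfy $C$. So Lemma 2.1 has the following consequence.

**Corollary 2.4.** *Suppose $R$ contains $D\equiv\top$ for all clauses $D$ of $G[2]$, and let $C$ be a clause of $G$. If $R$ contains the equations making all but one of the literals of $C$ false, then the equation making the remaining literal true can be derived in $O(1)$ steps. If $R$ contains the equations making all of them false, then $R$ can be refuted in $O(1)$ steps.*

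## 3. The dilemma refutation

This section defines $F_h$ and proves the upper bound of Theorem 1.5. The formulas encode an instance of the tree evaluation problem [CMW+12]. They are related to the pebbling formulas with wide disjunctions of [EGM04].

**Definition 3.1.** Let $h\ge1$, and consider the complete binary tree with $2^h$ leaves. The children of an internal node $v$ are $v0$ and $v1$. A *value* is a string in $\{0,1\}^{2h}$, and $\oplus$ is bitwise addition. For each node $v$ and value $s$ there is a variable $x_{v,s}$, meaning that $v$ has value $s$. For leaves $v$ there are also variables $x_{v,s}$ for all shorter strings $s$, meaning that the value of $v$ begins with $s$. The CNF $G_h$ has the following clauses.

- **(a)** $x_{v,\varepsilon}$, for each leaf $v$, where $\varepsilon$ is the empty string.
- **(b)** $\neg x_{v,s}\lor x_{v,s0}\lor x_{v,s1}$, for each leaf $v$ and $|s|<2h$. (With (a): each leaf has a value.)
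- **(c)** $\neg x_{v0,s}\lor\neg x_{v1,t}\lor x_{v,s\oplus t}$, for each internal node $v$ and all values $s,t$. (A node gets the sum of its children's values.)
- **(d)** $\neg x_{\mathrm{root},s}$, for each value $s$. (The root has no value.)

Let $F_h$ be $G_h[2]$. Its long clauses have two or six literals. The four clauses replacing $\lambda_1\lor\cdots\lor\lambda_6$ are bracketed as
$$(\lambda_1\lor\lambda_2)\lor y_1,\quad(\neg y_1\lor\lambda_3)\lor y_2,\quad\neg y_2\lor(\lambda_4\lor y_3),\quad\neg y_3\lor(\lambda_5\lor\lambda_6).\tag{3.1}$$
The conjunction is bracketed arbitrarily.

There are $(2^h-1)16^h$ clauses of type (c), so $F_h$ has size $N=\Theta(32^h)$.

Let $M=4^h$ be the number of values. Say that a node $v$ is *off* in a relation if $x_{v,s}$ is off for every value $s$. The refutation begins by deriving $D\equiv\top$ for all clauses $D$ using (S1). It then uses (d) and Corollary 2.4 to make the root off. This takes $O(N)$ steps.

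**Lemma 3.2.** *Suppose $R$ contains $D\equiv\top$ for all clauses $D$ of $F_h$, and a node $v$ of height $i$ is off in $R$. Then $R$ can be refuted in length $O(2^iM^2)$.*

*Proof.* Let $L(i)$ be the length needed. If $v$ is a leaf, use (b) to derive that $x_{v,s}$ is off for shorter and shorter strings $s$. For $s=\varepsilon$ this contradicts (a). So $L(0)=O(M)$.

Let $v$ be internal, and list the values as $t_1,\ldots,t_M$. We define derivations $\pi_{M+1},\pi_M,\ldots,\pi_1$. The derivation $\pi_j$ starts from any relation containing $R$ in which $x_{v1,t_1},\ldots,x_{v1,t_{j-1}}$ are off. It ends with a relation in which $v0$ is off.

At the start of $\pi_{M+1}$, the node $v1$ is off. Let $\pi_{M+1}$ be the refutation given by induction. Its final relation contains all equations, so $v0$ is off there.

For $j\le M$, let $\pi_j$ be one dilemma step on the equation "$x_{v1,t_j}$ is off". The branch in which this holds is $\pi_{j+1}$. In the other branch $x_{v1,t_j}$ is on. For each value $s$, we know that $x_{v,s\oplus t_j}$ is off, so (c) and Corollary 2.4 derive that $x_{v0,s}$ is off. Thus $v0$ is off at the end of both branches, and it remains off after the merge.

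The derivation $\pi_1$ starts from $R$ and has length $L(i-1)+O(M^2)$. Follow it by the refutation given by induction for $v0$. Then $L(i)\le2L(i-1)+O(M^2)$, which proves the lemma. ∎

Applying the lemma to the root gives a refutation of $F_h$ of length $O(2^hM^2)=O(N)$.

## 4. The resolution lower bound

Fix a resolution refutation of $F_h\cup\mathrm{Ext}(F_h)$ of size $S$. We may assume that $S\le2^{h^2}$ and that $h$ is large. Put
$$w=18h^9,\qquad q=\lceil\log_2 3w\rceil,$$
so that $q<h$ and $3w<2^h$. We first obtain a refutation of $G_h$ whose lines depend on few variables. We then show that any such refutation has many lines.

### Making the lines narrow

**Definition 4.1.** A *narrow refutation* is a sequence $f_1,\ldots,f_S$ of Boolean functions of the variables of $G_h$ such that:

- the set $\mathrm{Var}(f_i)$ of variables on which $f_i$ depends has at most $w$ elements;
- each $f_i$ is implied by one clause of $G_h$ or by two earlier functions;
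- $f_S$ is the constant $0$.

**Lemma 4.2.** *There is a narrow refutation with $S$ lines.*

The proof uses the standard random restriction for parity substitutions [Ben09], together with Razborov's method of replacing sunflowers by their cores [Raz85].

*Proof.* We first eliminate the auxiliary and extension variables. For each group (3.1), substitute
$$y_1:=\neg(\lambda_1\lor\lambda_2),\qquad y_2:=\neg(\lambda_1\lor\lambda_2\lor\lambda_3),\qquad y_3:=\lambda_5\lor\lambda_6 .$$
The third clause of (3.1) becomes the long clause, and the other three become tautologies. The four bracketed subclauses become
$$\lambda_1\lor\lambda_2,\qquad\lambda_1\lor\lambda_2\lor\lambda_3,\qquad\lambda_4\lor\lambda_5\lor\lambda_6,\qquad\lambda_5\lor\lambda_6 .$$
Substitute these for the corresponding variables $q_P$. Substitute $1$ for $q_P$ when $P$ is a clause of $F_h$ or a conjunction. Every initial clause now becomes either a tautology or equivalent to a long clause.

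Here $\lambda_1,\lambda_2,\lambda_3$ have superscript 1, and $\lambda_4,\lambda_5,\lambda_6$ have superscript 2. So every line of the refutation becomes a DNF whose terms have at most three literals, all with the same superscript. In particular, a term contains at most one literal from each block. There are $2^{O(h)}$ possible terms.

Define a random restriction $\rho$ as follows. Independently for each variable $x$ of $G_h$, choose $i\in\{1,2\}$ and $c\in\{0,1\}$ uniformly, and set $x^i:=c$ and $x^{3-i}:=x\oplus c$. Then $x^1\oplus x^2=x$, so each restricted long clause is implied by the clause of $G_h$ it came from. It remains to find a $\rho$ under which every line depends on at most $w$ variables.

Let $r=h^3$, and view terms as sets of literals. A *sunflower* is a family of $r$ distinct terms, any two of which have the same intersection, called the *core*. The *petals* are the terms with the core removed. In each line, repeatedly replace a sunflower by its core until no sunflower remains. This process does not depend on $\rho$. It makes $2^{O(h)}$ replacements per line, since each one reduces the number of terms.

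By the Erdős–Rado lemma [ER60], a family of $j$-element sets without a sunflower has at most $j!\,(r-1)^j$ members. So each final DNF has at most $6r^3$ terms, and hence at most $18r^3=w$ variables.

Consider one replacement. Every term of the sunflower implies the core. If $\rho$ sets some petal to $1$, then the corresponding term and the core have the same restriction. In that case the replacement does not change the restricted function.

The petals are pairwise disjoint, and a block has four literals, so a petal shares a block with at most nine other petals. Hence at least $r/10$ petals lie on pairwise disjoint sets of blocks. Each of them is set to $1$ with probability at least $4^{-3}$, independently. So the replacement changes the restricted function with probability at most $e^{-r/640}$.

Since $S\cdot2^{O(h)}e^{-h^3/640}<1$, there is a $\rho$ for which no replacement changes any restricted line. These restricted lines form a narrow refutation. ∎

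### Tags

Fix the narrow refutation $f_1,\ldots,f_S$. Two nodes of the tree are *incomparable* if neither is an ancestor of the other.

**Definition 4.3.** A *tagging* assigns a string $\tau(v)\in\{0,1\}^h$ to each node so that $\tau(v)=\tau(v0)\oplus\tau(v1)$ for all internal $v$. A variable $x_{v,s}$ with $v$ internal is *live* if $s$ begins with $\tau(v)$. A line $f_i$ *catches* $\tau$ if $\mathrm{Var}(f_i)$ contains live variables at $h-q$ pairwise incomparable internal nodes.

**Lemma 4.4.** *A fixed line catches a uniformly random tagging with probability at most $(w/2^h)^{h-q}$.*

*Proof.* The tags of the leaves are independent and uniform. The tags of pairwise incomparable nodes are sums over disjoint nonempty sets of leaves, so they are also independent and uniform. Thus $h-q$ given variables at such nodes are all live with probability $2^{-h(h-q)}$. There are at most $w^{h-q}$ ways to choose these variables from $\mathrm{Var}(f_i)$. ∎

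### The adversary

**Lemma 4.5.** *Every tagging is caught by some line.*

The proof is an adversary argument in the style of [Pud00, AD08]. Fix a tagging $\tau$.

A *valuation* gives each leaf $v$ a value $\mathrm{val}(v)$ beginning with $\tau(v)$, and gives each internal node the sum of its children's values. Then $\mathrm{val}(v)$ begins with $\tau(v)$ at every node. A valuation induces the total assignment in which $x_{v,s}=1$ exactly when $s$ is a prefix of $\mathrm{val}(v)$, possibly the whole string. This assignment satisfies all clauses (a), (b) and (c). A partial assignment is *honest* if it extends to an assignment induced by a valuation.

Let $\alpha$ be honest. A leaf $v$ is *marked* if $\alpha$ assigns some $x_{v,s}$. An internal node $v$ is *marked* if $\alpha$ sets some $x_{v,s}$ to $1$. A leaf is *covered* if it or one of its ancestors is marked. Let $c(\alpha)$ be the number of covered leaves. Restricting $\alpha$ to fewer variables preserves honesty and does not increase $c(\alpha)$.

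**Claim 4.6.** *Let $\alpha$ be honest and assign fewer than $3w$ variables, and let $x_{v,s}$ be unassigned. Then $x_{v,s}$ can be assigned so that the result $\alpha'$ is honest and $c(\alpha')\le c(\alpha)+1$.*

*Proof.* Fix a valuation whose assignment extends $\alpha$. Suppose that $v$ is a leaf, or that every leaf below $v$ is covered. Then assign $x_{v,s}$ according to this valuation. Only $v$ can become newly marked, so at most one leaf becomes newly covered.

Otherwise $v$ is internal and has an uncovered leaf $u$ below it. Let the last $h$ bits of $\mathrm{val}(u)$ range over all $2^h$ possibilities, keeping the other leaves fixed. Only the values on the path from $u$ to the root change, and each node on that path takes $2^h$ distinct values.

No node on the path is marked. So $\alpha$ assigns no variable of $u$, and it assigns only zeros at the other nodes of the path. Each such zero excludes at most one of the $2^h$ possibilities, and so does the requirement $x_{v,s}=0$. Since $3w<2^h$, some possibility remains. Thus setting $x_{v,s}=0$ preserves honesty, and it marks no new node. ∎

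*Proof of Lemma 4.5.* We walk backwards through the refutation. At line $f_i$ we hold an honest assignment $\alpha$ with domain $\mathrm{Var}(f_i)$ which falsifies $f_i$. We begin at $f_S$ with the empty assignment, for which $c(\alpha)=0$.

Suppose $f_i$ is implied by earlier lines $f_j$ and $f_k$. Use Claim 4.6 at most $2w$ times to assign all variables of $\mathrm{Var}(f_j)\cup\mathrm{Var}(f_k)$. One of these two lines is now false. Move to it and restrict the assignment to its variables. This move increases $c(\alpha)$ by at most $2w$.

The walk ends at a line implied by a clause $C$ of $G_h$. Every total extension of $\alpha$ falsifies $C$, so $\alpha$ itself falsifies $C$. Since $\alpha$ is honest, $C$ has type (d). Hence the root is marked and $c(\alpha)=2^h$.

Consider the line $f_i$ and the assignment $\alpha$ just before $c$ first reaches $2^h$. Then
$$2^h-2w\le c(\alpha)<2^h .$$
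The marked nodes with no marked proper ancestor are pairwise incomparable, and their subtrees partition the covered leaves. At most $w$ of them are leaves. Let the others have heights $a_1,\ldots,a_j$. Then
$$2^h-2^q\;\le\;2^h-3w\;\le\;2^{a_1}+\cdots+2^{a_j}\;\le\;2^h-1 .$$
Every number in this range has ones in the binary positions $q,\ldots,h-1$. A sum of $j$ powers of two has at most $j$ ones in binary, so $j\ge h-q$.

At each of these $j$ internal nodes, $\alpha$ sets some variable to $1$. This variable belongs to $\mathrm{Var}(f_i)$, and it is live because $\alpha$ is honest. So $f_i$ catches $\tau$. ∎

### Finishing the proof

Lemmas 4.4 and 4.5 give $S\cdot(w/2^h)^{h-q}\ge1$. Since $q=O(\log h)$ and $\log w=O(\log h)$,
$$S\;\ge\;(2^h/w)^{h-q}\;=\;2^{h^2-O(h\log h)} .$$
Together with Section 3, this proves Theorem 1.5. ∎

## 5. The dilemma lower bound

This section proves Theorem 1.6 by showing that parity substitution turns decision tree depth into dilemma depth. Urquhart [Urq11] used parity substitution to turn depth into tree-like size. Ben-Sasson and Nordström [BN11] used the fact that a long parity is hidden from terms with few variables. Here the point is that it is also hidden from the equations that survive a merge.

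Let $G$ be an unsatisfiable CNF with between one and three literals per clause. For a partial assignment $\rho$, let $D(\rho)=0$ if $\rho$ falsifies a clause of $G$. Otherwise let
$$D(\rho)=1+\min_x\max_b D(\rho\cup\{x=b\}),$$
where $x$ ranges over the unassigned variables. Thus $D(G):=D(\emptyset)$ is the least depth of a decision tree that finds a falsified clause, or equivalently the least depth of a resolution refutation. Any $j$ further variables can be assigned so that $D(\rho)$ drops by at most $j$.

**Theorem 5.1.** *If $G[5]$, under any bracketing, has a dilemma refutation of depth $d$, then $D(G)\le16(d+1)$.*

*Proof.* Let $F=G[5]$. Every clause of $F$ has exactly three literals and contains an auxiliary variable.

We *read* the clauses of $F$ and their conjunctions as the constant $1$. Literals and two-literal subclauses are read as usual, and negations are read as complements. The *variables of an equation* are those occurring in the readings of its two sides. There are at most four.

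A *position* consists of a partial assignment to the block variables and, for some of the long clauses, a choice of a literal $\lambda_j$ which that assignment makes true. Such a choice assigns all auxiliary variables of the long clause, by setting $y_i=1$ exactly when $j>i+1$. This satisfies all clauses of $F$ that replace the long clause. One position *extends* another if it extends both the assignment and the choices.

A position is *closed* if each block is assigned entirely or not at all. Its *rank* is then $D(\rho)$, where $\rho$ lists the parities of the assigned blocks. A position *falsifies* an equation if it assigns all its variables and gives the two sides different values. A position $p$ *secures* an equation if no position extending $p$ falsifies it.

**Claim 5.2.** *Let $p$ be closed with rank greater than $16$, and suppose $p$ does not secure $e$. Let $V$ be a set of at most four variables of $F$. Then some closed $p'$ extending $p$ falsifies $e$, assigns all of $V$, and has rank at least $\mathrm{rank}(p)-16$.*

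Take a minimal extension $p^*$ of $p$ that falsifies $e$. Each variable of $e$ requires at most one new block variable: either itself, or the variable of the literal chosen in its long clause. So $p^*$ assigns at most four block variables beyond $p$, and it completes no new block.

Consider the blocks outside $p$ which are touched by $p^*$, contain a variable of $V$, or occur in a long clause with an auxiliary variable in $V$. There are at most $4+3\cdot4=16$ of them. Choose their parities so that the rank drops by at most $16$. Each of these blocks still has an unassigned variable, so $p^*$ can be extended to realize the chosen parities.

The new rank is positive, so no clause of $G$ is falsified. Hence every long clause with an auxiliary variable in $V$ has a true literal. Choose one wherever no choice has yet been made. This proves the claim.

**Claim 5.3.** *If $p$ is closed with rank greater than $16$, then the equations it secures form a relation which is not contradictory.*

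Reflexivity, symmetry and closure under negation are clear. Suppose $A\equiv C$ is not secured. By Claim 5.2, some extension falsifies it and assigns the variables of $B$. That extension falsifies $A\equiv B$ or $B\equiv C$, which proves transitivity. Finally, $\top\equiv\bot$ is not secured, so by Claim 5.2 some extension assigns the variables of any given $A$. That extension falsifies $A\equiv\neg A$.

**Claim 5.4.** *Let $p$ be closed with rank greater than $16(d+1)$. If $p$ secures $R$, and there is a derivation of depth at most $d$ from $R$ to $R'$, then $p$ secures $R'$.*

The proof is by induction on the length of the derivation, for all $p$ and $d$ at once. It suffices to treat a single step.

First consider a simple step that adds $e$ using $P=A\circ B$, and suppose $p$ does not secure $e$. Apply Claim 5.2. Take $V$ to be the variables of $P$ if $P$ is a disjunction, and $V=\emptyset$ if $P$ is a conjunction.

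Under the resulting $p'$, the readings of $P,A,B$ obey the truth table of $\circ$. This is immediate unless $P$ is a clause of $F$. In that case $p'$ assigns an auxiliary variable of $P$, so it makes a choice in the corresponding long clause and satisfies $P$. The equations of $R$ among $P,A,B,\top$ and their negations hold under $p'$, because $p$ secures them. Hence $e$ holds under $p'$, a contradiction. So $p$ secures $e$, and by Claim 5.3 it secures $R[e]$.

Now consider a dilemma step on $e$, so that $d\ge1$. Suppose $p$ does not secure some $\varphi\in R_0\cap R_1$. By Claim 5.2, there is a closed extension $p'$ of rank greater than $16d$ which falsifies $\varphi$ and assigns the variables of $e$. By symmetry, assume that $p'$ makes $e$ true. Then $p'$ secures $R$ and $e$, and hence $R[e]$ by Claim 5.3. The branch from $R[e]$ to $R_0$ has depth at most $d-1$, so by induction $p'$ secures $\varphi$. This is a contradiction, and the claim follows.

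The empty position has rank $D(G)$ and secures $F\equiv\top$. If $D(G)>16(d+1)$, then Claims 5.3 and 5.4 show that no derivation of depth $d$ refutes $F$. ∎

### Finishing the proof

The *pebbling formula* of a dag with a single sink has one variable per vertex [BW01]. It states that the sources are true, that a vertex is true if its predecessors are, and that the sink is false. Its resolution depth is at least the black pebbling number of the dag, up to an additive constant [Urq11, Cha13]. For infinitely many $n$, there are such dags with $n$ vertices, in-degree at most 2, and pebbling number $\Omega(n/\log n)$ [PTC77].

Let $G$ be the pebbling formula of one of these dags, and let $F=G[5]$. Then $F$ has size $N=\Theta(n)$. Theorem 5.1 gives the lower bound on depth, and Lemma 2.2 gives the lower bound on length.

For the resolution refutation, first recover the long clauses by resolving away the auxiliary variables. Then go through the vertices in topological order. For each vertex, derive the clauses stating that its block has odd parity. These follow from a bounded number of earlier clauses on at most 15 variables, so each vertex costs $O(1)$ steps of width at most 15. At the sink we obtain a contradiction. This proves Theorem 1.6. ∎

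## 6. The two subsystems

We now prove Theorem 1.7. Let $F$ have size $N$, and let the given refutation have length $L$. We allow weakening and tautological clauses, and we treat $[\top]$ as a variable with a unit axiom. These conveniences can be removed without increasing the size.

An equation $A\equiv B$ is represented by the clauses $\neg[A]\lor[B]$ and $[A]\lor\neg[B]$. For a partial assignment $\sigma$, let $\neg\sigma$ be the clause consisting of all literals that $\sigma$ makes false. A set of equations is *available under $\sigma$* if, for each representing clause $C$, the clause $\neg\sigma\lor C$ has been derived or is a tautology.

Suppose $R$ and $e$ are available under $\sigma$. Then $R[e]$ can be made available in $N^{O(1)}$ steps, since it has $O(N^2)$ equations and each closure rule is a bounded size inference. The same holds for the result of a simple step, using the clauses of $\mathrm{Ext}(F)$. If the contradictory relation is available, then $\neg\sigma$ can be derived in one more step. We start with the empty $\sigma$, under which $F\equiv\top$ is available.

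*Bivalent refutations.* To simulate a dilemma step on $A\equiv\top$ under $\sigma$, simulate one branch under $\sigma\cup\{[A]=1\}$ and the other under $\sigma\cup\{[A]=0\}$. Resolving on $[A]$ then makes $R_0\cap R_1$ available under $\sigma$. If $\sigma$ already assigns $[A]$, simulate only the branch that agrees with it. Each step is simulated at most once, so the total size is $L\cdot N^{O(1)}$.

*Reductio refutations.* In each dilemma step, one branch ends with the contradictory relation, so the step ends with the result of the other branch. Move all subsequent steps of the enclosing sequence to the end of that other branch. Doing this throughout preserves the length. Afterwards, both branches of every dilemma step are refutations, and nothing follows the step.

Consider a dilemma step on $e=(A\equiv B)$, to be simulated under $\sigma$. By symmetry, assume that the branch from $R[e]$ is no longer than the other. There are at most two ways to extend $\sigma$ to $[A]$ and $[B]$ so that $e$ is true. Simulate the shorter branch under each such extension $\sigma'$, obtaining $\neg\sigma'$. These clauses make $\bar e$ available under $\sigma$. Now simulate the longer branch once, under $\sigma$.

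A step lies inside at most $\log_2L$ shorter branches, so it is simulated at most $L$ times. The total size is $L^2\cdot N^{O(1)}$. This proves Theorem 1.7. ∎

The bracketing (3.1) is used only to handle limited extension. The lower bound for plain resolution and the dilemma upper bound hold for every bracketing of $F_h$. We have not tried to optimize the constant in the exponent of Theorem 1.5. Nor have we determined whether limited extension can be omitted from Theorem 1.7 for formulas of bounded width.
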